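\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\sm}[4]{\big(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\big)}

\title[Disjoint Seifert surfaces and the Smith normal form]
{Disjoint Seifert surfaces of genus one\\ and the Smith normal form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K10, 11E16}
\keywords{Seifert surfaces, Seifert form, Gauss composition, Smith normal form}

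\begin{document}

\begin{abstract}
Aka, Feller, Miller, and Wieser determined, in terms of Gauss composition, which pairs of
binary quadratic forms are the Seifert forms of two disjoint genus one Seifert surfaces for
a knot. We give a short proof of their theorem. The Smith normal form of a two-by-two matrix
puts both Seifert forms into a shape in which their relation is read off from Dirichlet's
definition of composition. The same shape gives a criterion that does not mention composition.
\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary proof of the main theorem of \cite{AFMW}. We state the theorem
in \S\ref{ss:surfaces}, and we explain the argument and compare it with the original one in
\S\ref{ss:idea}.

\subsection{Seifert surfaces with a common boundary}\label{ss:surfaces}
Livingston \cite{Liv} asked whether a knot can bound two Seifert surfaces of equal genus that
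stay non-isotopic when pushed into the four-ball. Hayden, Kim, Miller, Park, and Sundberg
\cite{HKMPS} showed that it can, and Feh\'er \cite{Feh} extended their example to an infinite
family. These examples are \emph{disjoint genus one pairs}: two Seifert surfaces of genus one
for the same oriented knot whose interiors do not meet. They are told apart by their Seifert
forms, which leads to the question of which Seifert forms such a pair can have.

We write $(\alpha,\beta,\gamma)$ for the integral form $\alpha x^2+\beta xy+\gamma y^2$,
$[\alpha,\beta,\gamma]$ for its $\SL_2(\Z)$-class, and $*$ for Gauss composition. A compact
oriented surface $F\subset S^3$ carries the pairing $U_F(u,v)=\lk(u,v^+)$ on $H_1(F;\Z)$,
where $v^+$ is the positive push-off. Its antisymmetrization $\theta_F=U_F-U_F^T$ is the
intersection form \cite[Ch.~6]{Lic}. If $F$ is a genus one Seifert surface for a knot, its
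\emph{Seifert form} $s_F$ is the class of the quadratic form $v\mapsto U_F(v,v)$ in a basis
$(v_1,v_2)$ with $\theta_F(v_1,v_2)=1$. The discriminant of $s_F$ is the (signed) determinant
of the knot.

\begin{theorem}\label{thm:main}
For classes $s_1,s_2$ of integral binary quadratic forms, the following are equivalent.
\begin{enumerate}[(a)]
\item Some disjoint genus one pair $F_1,F_2$ has $s_{F_1}=s_1$ and $s_{F_2}=s_2$.
\item For some $a,c\in\Z$, both classes have discriminant $1-4ac$ and
\[ [a,1,c]^2*s_1=s_2. \]
\item For some $a,k,m,n\in\Z$,
\[ s_1=[m,\,1+2ak,\,a^2n]\quad\text{and}\quad s_2=[a^2m,\,1+2ak,\,n]. \]
\end{enumerate}
\end{theorem}

The equivalence of (a) and (b) is \cite[Thm.~1.1]{AFMW}, and (c) is the step through which we
prove it. The forms may be imprimitive, and the discriminant may be of either sign or a
square. As in \cite{AFMW}, the closed surface $F_1\cup F_2$ can be prescribed in advance
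(Theorem~\ref{thm:precise}). The application to the four-ball is recalled in
Corollary~\ref{cor:ball}.

\subsection{Symplectic planes via the Smith normal form}\label{ss:idea}
We keep the topological starting point of \cite{AFMW}. The two surfaces form a closed surface
of genus two, whose first homology is $\Z^2\oplus\Z^2$ with a standard Seifert pairing. The
homology groups of $F_1$ and $F_2$ are a symplectic plane $L$ in this lattice and its
complement.

From there, \cite{AFMW} constructs a bijection between oriented planes and certain pairs of
traceless matrices, the Klein vectors. It proves a composition formula for these, and follows
them through orthogonal and symplectic complements. None of this is used here. We project $L$
to the first summand $\Z^2$ and call the determinant of the projection $a$. The Smith normal
form of the projection yields explicit bases of $L$ and its complement, and these bases exhibit
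the forms in (c). Two instances of the rule defining $*$ lead from (c) to (b). For the converse,
the Smith normal form splits a Seifert matrix of determinant $ac$ into factors of determinants
$a$ and $c$, and the two factors are the coordinates of the required plane.

\begin{remark}
Several ingredients have precedents. Deriving Dirichlet's rule from a normal form with an
entry $1$ is the method of Bhargava's appendix in \cite{Bha}. For $a\neq0$ the forms in (c)
differ by the substitution $(x,y)\mapsto(ax,y/a)$. This agrees with Trotter's result
\cite{Tro} that S-equivalence of $2\times2$ Seifert matrices of determinant $d\neq0$ is
congruence under $\SL_2(\Z[1/d])$; see Miller \cite{Mil}, where squares of ideal classes enter.
S-equivalences that multiply a diagonal entry by a square occur, for algebraically slice knots,
in \cite{BFKP}. Liu and Yuan \cite{LY} recently used the equivalence of (a) and (b), together
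with Dirichlet computations like those of \S\ref{sec:comp}, to find S-equivalent forms that no
single knot realizes. The contribution of this note is the pair of
Propositions~\ref{prop:normal} and~\ref{prop:factor}, which replace the Klein correspondence.
\end{remark}

\subsection*{Organization of the paper}
The two algebraic facts we quote are stated in \S\ref{sec:prelim}.
The normal form is derived in \S\ref{sec:normal} and related to composition in
\S\ref{sec:comp}. In \S\ref{sec:knots} we pass to surfaces and prove Theorem~\ref{thm:main},
and \S\ref{sec:ex} has examples. The appendix, on which nothing else depends, shows that
the composition formula for Klein vectors also follows from the Smith normal form.

\section{Preliminaries}\label{sec:prelim}

\subsection{Dirichlet's rule}
Composition is defined for two classes with the same non-zero discriminant and coprime
contents. We use the same definition as \cite{AFMW}:
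\begin{equation}\label{eq:D}
[\alpha_1,\beta,\alpha_2\gamma]*[\alpha_2,\beta,\alpha_1\gamma]
=[\alpha_1\alpha_2,\beta,\gamma]
\quad\text{if }\alpha_1\alpha_2\neq0,\ \gcd(\alpha_1,\alpha_2,\beta)=1.
\end{equation}
The condition on the $\gcd$ says exactly that the contents are coprime. Any two such classes
have representatives as on the left, and the class on the right does not depend on their
choice; see \cite[Thm.~2]{Pall}, or \cite[Ch.~14]{Cas} for primitive forms.

\subsection{The Smith normal form}
An integral $2\times2$ matrix $M$ whose entries have greatest common divisor $1$ can be written
\begin{equation}\label{eq:S}
M=g\,\diag(1,\det M)\,h\quad\text{with } g,h\in\SL_2(\Z).
\end{equation}
The usual statement has $g,h\in\GL_2(\Z)$; factors $\diag(1,-1)$ can be absorbed in the middle
matrix.

\section{A normal form for symplectic planes}\label{sec:normal}

Equip $H=\Z^2\oplus\Z^2$ with the bilinear forms
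\[
U\big((\xi;\eta),(\xi';\eta')\big)=\xi^T\eta',\qquad \theta=U-U^T.
\]
A \emph{symplectic plane} is a subgroup $L\subset H$ with a basis $(v_1,v_2)$ such that
$\theta(v_1,v_2)=1$. As $\theta$ is unimodular, $H=L\oplus L^\perp$, where $L^\perp$ is the
$\theta$-orthogonal complement. The bases of $L^\perp$ are the pairs in $L^\perp$ on which
$\theta$ takes the value $\pm1$.

Let $s_1(L)$ be the class of $v\mapsto U(v,v)$ in the basis $(v_1,v_2)$. Let $s_2(L)$ be its
class in a basis $(w_1,w_2)$ of $L^\perp$ with $\theta(w_1,w_2)=-1$. Write $v_i=(\xi_i;\eta_i)$,
and let $X=(\xi_1\ \xi_2)$ and $Y=(\eta_1\ \eta_2)$ be the matrices with these columns. Then
$U|_L$ has matrix $X^TY$. We put
\[ a(L)=\det X. \]
The invariants $a(L)$, $s_1(L)$, $s_2(L)$ are unaffected by a change of basis $h\in\SL_2(\Z)$
in $L$, which replaces $X$ by $Xh$. They are also unaffected by the automorphisms
\begin{equation}\label{eq:aut}
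(\xi;\eta)\mapsto\big(g\xi;\,(g^T)^{-1}\eta\big),\qquad g\in\SL_2(\Z),
\end{equation}
of $(H,U)$, which replace $X$ by $gX$.

\begin{prop}\label{prop:normal}
Let $L$ be a symplectic plane and $a=a(L)$. There are $k,m,n\in\Z$ with
\[ s_1(L)=[m,\,1+2ak,\,a^2n],\qquad s_2(L)=[a^2m,\,1+2ak,\,n]. \]
\end{prop}

\begin{proof}
The off-diagonal entries of $X^TY$ differ by $1$, so the entries of $X$ are coprime. By
\eqref{eq:S} we may assume $X=\diag(1,a)$. Since $\theta(v_1,v_2)=1$, there are integers
$m,l,r$ with
\[ v_1=(1,0;\,m,\,l),\qquad v_2=(0,a;\,1+al,\,r). \]
Replace $v_2$ by $v_2-arv_1$ and apply \eqref{eq:aut} with $g=\sm1r01$. This keeps $X$ and makes
the last coordinate of $v_2$ a multiple of $a$. Explicitly, with $k=l-rm$ and $n=r^2m-2rl$, we
obtain the first line of
\begin{align*}
v_1&=(1,0;\ m,\ k), & v_2&=(0,a;\ 1+ak,\ an),\\
w_1&=(a,0;\ am,\ 1+ak), & w_2&=(0,1;\ k,\ n),
\end{align*}
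and the second line defines $w_1$ and $w_2$. The matrix of $U$ on $v_1,v_2,w_1,w_2$ is
\[
\left(\begin{array}{cc|cc}
m & 1+ak & am & k\\
ak & a^2n & a(1+ak) & an\\ \hline
am & a(1+ak) & a^2m & ak\\
k & an & 1+ak & n
\end{array}\right).
\]
Its off-diagonal blocks are transposes of each other, so $w_1,w_2\in L^\perp$. The lower right
block gives $\theta(w_1,w_2)=-1$. Hence the two diagonal blocks compute $s_1(L)$ and $s_2(L)$.
\end{proof}

\begin{prop}\label{prop:factor}
Let $a,c\in\Z$ and let $s$ be a class of discriminant $1-4ac$. There is a symplectic plane $L$
with $a(L)=a$ and $s_1(L)=s$.
\end{prop}

\begin{proof}
Write $s=[\alpha,2\beta+1,\gamma]$. The matrix $V=\sm{\alpha}{\beta+1}{\beta}{\gamma}$ has
coprime entries and determinant $ac$. By \eqref{eq:S}, $V=g\diag(1,ac)h$ with
$g,h\in\SL_2(\Z)$. Thus $V=X^TY$ for $X^T=g\diag(1,a)$ and $Y=\diag(1,c)h$. On the two vectors
$v_i=(\xi_i;\eta_i)$ formed from the columns of $X$ and $Y$, the form $U$ has matrix $V$. So they
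span a symplectic plane $L$ with $s_1(L)=s$ and $a(L)=\det X=a$.
\end{proof}

\section{Gauss composition via the normal form}\label{sec:comp}

For $b=1+2ak$, the forms $(m,b,a^2n)$ and $(a^2m,b,n)$ both have discriminant
\begin{equation}\label{eq:disc}
b^2-4a^2mn=1-4a(amn-k-ak^2).
\end{equation}

\begin{lem}\label{lem:comp}
Let $a,b,c,m,n\in\Z$ satisfy $b\in1+2a\Z$ and $b^2-4a^2mn=1-4ac$. Then
\[ [a,1,c]^2*[m,b,a^2n]=[a^2m,b,n]. \]
\end{lem}

\begin{proof}
Suppose first that $am\neq0$, and write $b=1+2ak$. The substitution $x\mapsto x-ky$ takes
$(a,b,amn)$ to a form $(a,1,\cdot\,)$ of discriminant $1-4ac$, that is, to $(a,1,c)$. As $a$ and
$b$ are coprime, \eqref{eq:D} gives
\begin{align*}
[a,1,c]^2=[a,b,a\cdot mn]*[a,b,a\cdot mn]&=[a^2,b,mn],\\
[a^2,b,m\cdot n]*[m,b,a^2\cdot n]&=[a^2m,b,n],
\end{align*}
which is the claim.

Suppose that $a\neq0$ and $m=0$. Substitute $y\mapsto y+jx$ in $(m,b,a^2n)$ and
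$y\mapsto y+a^2jx$ in $(a^2m,b,n)$. In both forms this replaces $m$ by $bj+a^2nj^2$ and $b$ by
$b+2a^2nj$, and the hypotheses persist. Since $b$ is odd, the new $m$ is non-zero for some
$j\in\Z$, and the first case applies.

If $a=0$, then $b=1$. Shears show that $[0,1,c]$, $[m,1,0]$ and $[0,1,n]$ all equal
$[0,1,0]=[1,1,0]$, and this class is its own square by \eqref{eq:D}.
\end{proof}

\section{Knot theory: from planes to Seifert surfaces}\label{sec:knots}

Throughout, $\Sigma\subset S^3$ is a smooth closed connected oriented surface of genus two, and
homology has integer coefficients. A \emph{separating knot} is an oriented simple closed curve
$K\subset\Sigma$ that cuts $\Sigma$ into two pieces of genus one. Let $F_1$ be the piece with
oriented boundary $K$, and let $F_2$ be the other piece with its orientation reversed. Then
$F_1,F_2$ is a disjoint genus one pair for $K$.

\subsection{Setup: the Seifert pairing of a closed surface}
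The two lemmas below are the topological reduction of \cite[\S5]{AFMW}. We include their proofs.

\begin{lem}\label{lem:closed}
There is an isometry $(H_1(\Sigma),U_\Sigma)\cong(H,U)$.
\end{lem}

\begin{proof}
Let $M_+$ and $M_-$ be the closures of the two sides of $\Sigma$, with the positive normal
pointing into $M_+$. Let $A$ and $B$ be the kernels of the maps from $H_1(\Sigma)$ to $H_1(M_+)$
and $H_1(M_-)$, respectively. By Mayer--Vietoris, $H_1(\Sigma)=A\oplus B$. If $u\in B$, then $u$
bounds in $M_-$, away from any $v^+$. If $v\in A$, then $v^+$ bounds in the interior of $M_+$,
away from any $u$. In either case $U_\Sigma(u,v)=0$. So $U_\Sigma$ has block matrix $\sm0N00$
with respect to $A\oplus B$. The intersection form $\sm{0}{N}{-N^T}{0}$ is unimodular, hence $N$
is square and invertible over $\Z$. A change of basis in $B$ makes $N$ the identity.
\end{proof}

We use this isometry to identify $H_1(\Sigma)$ with $H$.

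\begin{lem}\label{lem:curves}
For a separating knot, $L=H_1(F_1)\subset H$ is a symplectic plane with $s_1(L)=s_{F_1}$ and
$s_2(L)=s_{F_2}$. Every symplectic plane arises in this way.
\end{lem}

\begin{proof}
The splitting $H=H_1(F_1)\oplus H_1(F_2)$ is orthogonal for the intersection form, so $L$ is a
symplectic plane and $L^\perp=H_1(F_2)$. We have $U_{F_1}=U|_L$. Reversing orientation transposes
the Seifert pairing, so $U_{F_2}=U^T|_{L^\perp}$. This pairing has the same quadratic form as
$U|_{L^\perp}$, and $\theta_{F_2}=-\theta|_{L^\perp}$. The first assertion follows.

Now let $L'$ be any symplectic plane. Matching symplectic bases of $L,L^\perp$ with those of
$L',L'^\perp$ gives an automorphism of $(H,\theta)$ that carries $L$ to $L'$. Every automorphism
of the intersection form of a closed oriented surface is induced by an orientation preserving
diffeomorphism \cite[Thm.~6.4]{FM}. The image of the knot under this diffeomorphism of $\Sigma$
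is a separating knot that realizes $L'$.
\end{proof}

\subsection{Realization and proof of Theorem~\ref{thm:main}}

\begin{theorem}\label{thm:precise}
For every $\Sigma$, each of the conditions \textup{(b)} and \textup{(c)} of
Theorem~\ref{thm:main} is equivalent to the following.
\begin{enumerate}
\item[\textup{(a$_\Sigma$)}] Some separating knot in $\Sigma$ has $s_{F_1}=s_1$ and
$s_{F_2}=s_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:curves}, (a$_\Sigma$) says that $s_1=s_1(L)$ and $s_2=s_2(L)$ for some
symplectic plane $L$. So (a$_\Sigma$) implies (c) by Proposition~\ref{prop:normal}, and (c)
implies (b) by \eqref{eq:disc} and Lemma~\ref{lem:comp}.

Assume (b). Proposition~\ref{prop:factor} provides $L$ with $a(L)=a$ and $s_1(L)=s_1$. By
Proposition~\ref{prop:normal} and Lemma~\ref{lem:comp},
\[ s_2(L)=[a,1,c]^2*s_1(L)=s_2, \]
so (a$_\Sigma$) holds.
\end{proof}

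\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given a disjoint genus one pair, reverse the orientation of $F_2$ and smooth the union of the two
surfaces along the knot. The result is a surface $\Sigma$ with a separating knot, and the Seifert
forms are unchanged. Thus (a) holds if and only if (a$_\Sigma$) holds for some $\Sigma$, and
Theorem~\ref{thm:precise} applies.
\end{proof}

\subsection{Non-isotopy in the four-ball}
The application \cite[Thm.~1.2]{AFMW} now follows as in that paper. Recall that the primitive
classes of a given non-zero discriminant form an abelian group under $*$, in which
$[\alpha,\beta,\gamma]^{-1}=[\alpha,-\beta,\gamma]$.

\begin{cor}\label{cor:ball}
Let $t=[a,1,c]$ have discriminant $D$, and suppose $t^2\neq1$. Then some knot of determinant $D$
bounds a disjoint genus one pair $F_1,F_2$ whose push-ins are not ambiently isotopic in the
four-ball. If there is also a class $t'=[a',1,c']$ of discriminant $D$ with
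$t'^2\notin\{1,t^2\}$, then $s_{F_1}$ can be any primitive class of discriminant $D$.
\end{cor}

\begin{proof}
The double cover of the four-ball branched along the push-in of $F$ has intersection form
$U_F+U_F^T$ \cite[Thm.~3]{GL}. Ambiently isotopic push-ins therefore have
$\GL_2(\Z)$-equivalent Seifert forms. So it suffices to realize primitive classes $s_1,s_2$ with
$s_2\notin\{s_1,s_1^{-1}\}$. For the first claim, apply Theorem~\ref{thm:main} to $s_1=1$ and
$s_2=t^2$. For the second, the classes $s_1$, $t^2*s_1$ and $t'^2*s_1$ are distinct, so one of
the last two is different from $s_1^{-1}$ and can serve as $s_2$.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}
The values $(a,k,m,n)=(2,-1,1,2)$ give
\[ s_1=[1,-3,8]=[1,1,6],\qquad s_2=[4,-3,2]=[2,-1,3], \]
of discriminant $-23$. Up to mirror image and orientation, these are the Seifert forms of the
example in \cite{HKMPS}; compare \cite[\S6]{AFMW}.
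\end{example}

\begin{example}
Condition (c) produces examples without any computation in a class group. For $a\geq2$ and
$n\geq2$, take $k=0$ and $m=1$. The form $(1,1,a^2n)$ represents $1$. The form $(a^2,1,n)$ does
not, since $a^2x^2+xy+ny^2\geq2x^2-|xy|+2y^2\geq2$ on $\Z^2\setminus\{0\}$. As in the proof of
Corollary~\ref{cor:ball}, a pair realizing these forms remains non-isotopic in the four-ball.
\end{example}

\appendix
\section{The composition formula for Klein vectors}

The number-theoretic theorem on which \cite{AFMW} rests was not needed above. It too has a short
proof from \eqref{eq:S}. The normalization below is Bhargava's reduction of a cube
\cite[Appendix]{Bha}, and the connection with cubes is discussed in \cite[\S4]{AFMW}.

Let $L$ be a rank two direct summand of the lattice of integral $2\times2$ matrices, with
oriented basis $(v_1,v_2)$, and put $q_L(x,y)=\det(xv_1+yv_2)$. With $v^*$ the adjugate of $v$,
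the Klein vectors of $L$ are the traceless matrices
\[ A_1=v_1v_2^*-v_2v_1^*,\qquad A_2=v_2^*v_1-v_1^*v_2. \]
They do not depend on the oriented basis. A matrix $A=\sm{\beta}{-2\alpha}{2\gamma}{-\beta}$ is
read as the form $(\alpha,\beta,\gamma)$. This form is $\frac12\det(z,Az)$ with $z=(y,-x)^T$, so
its class $[A]$ is invariant under conjugation by $\SL_2(\Z)$. We write
$\overline{[\alpha,\beta,\gamma]}=[\alpha,-\beta,\gamma]$.

\begin{theorem}[{\cite[Thm.~1.6]{AFMW}}]
If $q_L$ has non-zero discriminant, then $[q_L]=\overline{[A_1]}*[A_2]$.
\end{theorem}

\begin{proof}
Replacing $L$ by $gLh$ with $g,h\in\SL_2(\Z)$ preserves $q_L$ and conjugates $A_1$ and $A_2$.
Since $L$ is a summand, each basis vector has coprime entries. By \eqref{eq:S}, and after
subtracting a multiple of $v_1$ from $v_2$, we may assume
\[ v_1=\sm100d,\qquad v_2=\sm0prb,\qquad\gcd(p,r,b)=1. \]
Then
\[ q_L=(d,b,-pr),\qquad [A_1]=[p,b,-dr],\qquad [A_2]=[dp,b,-r]. \]

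We may also assume $pr\neq0$. Indeed, if $p=0$, then $b\neq0$ because the discriminant is
non-zero. The map $v\mapsto\sm1j01v\sm{1}{-dj}{0}{1}$ fixes $v_1$. After subtracting $jrv_1$ from
the image of $v_2$, it leaves $r$ unchanged and replaces $p$ by $bj-drj^2$, which is non-zero for
some $j$. The transposed operation makes $r$ non-zero and keeps $p$.

Now $[\alpha,\beta,\gamma]=[\gamma,-\beta,\alpha]$ and \eqref{eq:D} give
\[
\overline{[A_1]}*[A_2]=[p,-b,-rd]*[-r,-b,pd]=[-pr,-b,d]=[q_L].\qedhere
\]
\end{proof}

\end{document}
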